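\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue,linktocpage=true]{hyperref}

\newcommand{\Shv}{\operatorname{Shv}}
\newcommand{\ms}{\operatorname{SS}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\id}{\operatorname{id}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
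\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Functors between wrapped sheaf categories]{A microlocal classification of functors between wrapped sheaf categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ganatra, Kuo, Li and Wu gave a microlocal condition under which a constructible kernel induces a functor between wrapped sheaf categories, the sheaf models of partially wrapped Fukaya categories of cotangent bundles. We remove their transversality and bounded energy hypotheses and weaken their squeezing hypothesis.

For closed manifolds we prove the converse: every exact functor between wrapped sheaf categories is a direct summand of one induced by a kernel satisfying their condition. More precisely, the functor category is the idempotent completion of an explicit category of constructible kernels, localized at continuation maps. A finiteness obstruction shows that direct summands cannot be avoided.
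\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Homological mirror symmetry suggests that functors between Fukaya categories should have a description parallel to Fourier--Mukai theory. In algebraic geometry that description goes in both directions. Colimit-preserving functors are the same as integral kernels \cite{Toen,BFN}, and Ben-Zvi--Nadler--Preygel \cite{BNP} characterized the kernels that induce functors between the small categories by geometric properness and finiteness conditions.

In symplectic geometry one usually goes in one direction, from a Lagrangian correspondence to a functor \cite{MWW}. For fully wrapped Fukaya categories, Gao \cite{Gao} showed that correspondences which are proper over the target give functors. In this paper we ask which functors arise from such conditions, for cotangent bundles with arbitrary subanalytic stops.

Throughout, $X,Y$ are real analytic manifolds, and $\Lambda\subseteq T^*X$, $\Sigma\subseteq T^*Y$ are closed conic subanalytic Lagrangians containing the zero sections. The stops are their links $\Lambda^\infty\subseteq S^*X$ and $\Sigma^\infty\subseteq S^*Y$. By Ganatra--Pardon--Shende \cite{GPS3}, the category $\Shv^c_\Lambda(X)$ of compact objects among sheaves microsupported in $\Lambda$ models the partially wrapped Fukaya category. By Kuo--Li \cite{KL}, colimit-preserving functors $\Shv_\Lambda(X)\to\Shv_\Sigma(Y)$ correspond to kernels $\cK\in\Shv_{-\Lambda\times\Sigma}(X\times Y)$. Hu gave a categorical test for such a functor to preserve compact objects.

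\begin{thm}[\cite{Hu}]\label{thm:hu}
Convolution with $\cK$ preserves compact objects exactly when all the slices $\cK|_{\{x\}\times Y}$ are compact in $\Shv_\Sigma(Y)$.
\end{thm}

The kernels $\cK$ generally have infinite rank. The counterpart of a Lagrangian correspondence is instead a constructible sheaf $K$ on $X\times Y$; for us, constructible sheaves always have perfect stalks. It determines the kernel $\iota^*K$, where $\iota^*=\iota^*_{-\Lambda\times\Sigma}$ is left adjoint to the inclusion and is computed by wrapping \cite{Kuo}. Put
\begin{equation}\label{eq:gamma-plain}
\Gamma_K=\{(x,\xi)\mid (x,-\xi,y,\eta)\in\ms(K)\text{ for some }(y,\eta)\in\Sigma\}.
\end{equation}
If $\ms(K)$ meets $0_X\times\Sigma$ outside the zero section, we use the asymptotic version of this set given in Definition \ref{def:gamma}. The closest earlier result is the following theorem of Ganatra--Kuo--Li--Wu.

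\begin{thm}[{\cite[Theorem 1.3]{GKLW}}]\label{thm:gklw}
Let $K$ be constructible with support proper over $X$. Assume that $\ms(K)$ meets $-\Lambda\times\Sigma$ only in the zero section, and that $\Gamma_K^\infty$ is negatively squeezable to $\Lambda^\infty$ with bounded energy. Then $\iota^*K\circ(-)$ preserves compact objects.
\end{thm}

We first weaken these hypotheses. Roughly, $\Gamma_K^\infty$ \emph{escapes} from a compact set if some cofinal negative wrapping of it eventually stays away from that set (Definition \ref{def:escape}).

\begin{thm}[Sufficient condition, Section \ref{sec:criterion}]\label{thm:criterion}
Let $K$ be constructible with support proper over $X$. Suppose that $\Shv_\Lambda(X)$ is generated by objects $\iota_\Lambda^*A$, where $A$ is constructible with compact support and $\Gamma_K^\infty$ escapes from $\ms^\infty(A)$. Then $\iota^*K\circ(-)$ preserves compact objects.

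The hypothesis holds if $\Gamma_K\subseteq\Lambda$. It also holds if $\Gamma_K^\infty$ is negatively squeezable to $\Lambda^\infty$, with no bound on the energy.
\end{thm}

Our main result is the converse. It uses a particularly simple class of kernels.

\begin{defn}\label{def:admissible}
Let $X,Y$ be closed. A sheaf $K$ on $X\times Y$ \emph{avoids} $\Sigma$ if $\ms(K)\subseteq T^*X\times\Xi$ for a closed conic set $\Xi$ with $\Xi\cap\Sigma=0_Y$. It is \emph{admissible} if it is constructible, avoids $\Sigma$, and satisfies
\begin{equation}\label{eq:admissible}
\ms(K)\cap(T^*X\times 0_Y)\subseteq-\Lambda\times 0_Y.
\end{equation}
Let $\cA$ be the stable category of admissible kernels. Let $\cN\subseteq\cA$ be the thick subcategory generated by the cones of those continuation maps between admissible kernels that come from positive isotopies of $S^*Y$ keeping $\Xi^\infty$ disjoint from $\Sigma^\infty$.
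\end{defn}

\begin{thm}[Main theorem, Section \ref{sec:realization}]\label{thm:main}
Let $X$ and $Y$ be closed.
\begin{enumerate}
\item For $\cK\in\Shv_{-\Lambda\times\Sigma}(X\times Y)$, the following are equivalent:
\begin{enumerate}
\item $\cK\circ(-)$ preserves compact objects;
\item $\cK\oplus\cK[1]\simeq\iota^*K$ for an admissible kernel $K$;
\item $\cK$ is a direct summand of $\iota^*K$ for a kernel $K$ satisfying the hypotheses of Theorem \ref{thm:gklw}.
\end{enumerate}
\item The assignment $K\mapsto\iota^*K\circ(-)$ defines a fully faithful functor
\[
\cA/\cN\longrightarrow\Fun^{ex}\big(\Shv^c_\Lambda(X),\Shv^c_\Sigma(Y)\big),
\]
which exhibits its target as the idempotent completion of $\cA/\cN$. A functor is induced by an admissible kernel if and only if its class in $K_0$ of the functor category lies in the image of $K_0(\cA)$.
\item The direct summands cannot be omitted. Over a field of characteristic different from $2$, take $X=S^1$ and $Y=\R P^2$ with empty stops. There is a constructible kernel whose wrapping preserves compact objects, but is not the wrapping of any kernel that is admissible or satisfies the hypotheses of Theorem \ref{thm:gklw}.
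\end{enumerate}
\end{thm}

When both stops are empty, a constructible kernel is admissible exactly when $\ms(K)\to T^*Y$ is proper. Thus Theorem \ref{thm:main} contains a converse to Gao's theorem in the sheaf model of cotangent bundles. When $X$ is a point it is essentially Kuo's theorem \cite[Theorem 1.3]{Kuo}. Theorem \ref{thm:criterion} holds for arbitrary manifolds, but we prove Theorem \ref{thm:main} only for closed ones. We do not treat the microsheaves on general Weinstein manifolds considered in \cite{LNS,GKLW}.

The proof adapts Mather's trick \cite{Mather}, which uses the mapping torus of an idempotent to make a finitely dominated space finite after multiplying by a circle. In our mapping torus, one end of the cylinder is wrapped in $X$ and the other in $Y$. At every covector forbidden by \eqref{eq:admissible}, this makes the differential of the resulting two-term complex microlocally invertible. Topological precedents are the fiber smoothing theorems of Casson--Gottlieb \cite{CG} and Dwyer--Weiss--Williams \cite{DWW}. The obstruction in part (3) is a form of Wall's \cite{Wall}.

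Section \ref{sec:sheaves} collects background on microlocal sheaves. Section \ref{sec:isotopy} constructs wrappings that preserve constructibility. Sections \ref{sec:criterion} and \ref{sec:realization} prove Theorems \ref{thm:criterion} and \ref{thm:main}.

\section{Microlocal sheaves}\label{sec:sheaves}

\subsection{Conventions and microsupport estimates}
Fix a commutative ring, or an $\mathbb E_\infty$-ring, $k$. We write $\Shv(M)$ for the stable $\infty$-category of sheaves of $k$-modules. Categories, functors and tensor products are $k$-linear, and $\Hom$ is the mapping module. We identify $\Shv(M\times N)$ with $\Shv(M)\otimes\Shv(N)$ and with $\Fun^L(\Shv(M),\Shv(N))$. Manifolds carry analytic Riemannian metrics, and $T_u$ is the geodesic Reeb flow. The letter $p$ always denotes a projection that forgets time variables, and $D'A=\sHom(A,k_M)$.

We use the standard bounds on microsupports from \cite[\S5.4 and Corollaries 6.4.4, 6.4.5]{KS}. As in \cite{Kuo,KL,GKLW}, we apply such bounds to unbounded sheaves and general coefficients; see \cite{RS,JT}. We record three facts. Here $I$ is an open interval and $(t,\tau)$ are the coordinates on $T^*I$.

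\begin{prop}\label{prop:estimates}
\leavevmode
\begin{enumerate}
\item \cite[Proposition 5.4.14]{KS} If $A$ is constructible and $\ms^\infty(A)\cap\ms^\infty(F)=\varnothing$, then $D'A\otimes F\to\sHom(A,F)$ is an isomorphism.
\item \cite[Propositions 5.2.3, 5.4.5]{KS} Let $G\in\Shv(M\times I)$. If $\tau=0$ on $\ms(G)$, then $G$ is pulled back from $M$. If $\tau\le0$, then $p_!(G\otimes k_{(a,b]})=0$. If $\tau\ge0$, then $p_*\sHom(k_{(a,b]},G)=0$.
\item \cite[Theorem 1.16]{GS} Let $G\in\Shv(M\times\R)$. Every point of $\ms(p_!G)\cup\ms(p_*G)$ is a limit of points $q_n$ with $(q_n,t_n,\tau_n)\in\ms(G)$ and $\tau_n\to0$.
\end{enumerate}
\end{prop}

The next lemma is a variant of the microlocal Bertini--Sard theorem.

\begin{lem}\label{lem:sard}
Let $M$ be closed. Let $Z\subseteq T^*M$ and $Z'\subseteq T^*(M\times I)$ be closed conic subanalytic isotropic sets, with $Z'\cap(0_M\times T^*I)$ contained in the zero section. The times $t$ for which $Z'$ contains a point $(q,t,\tau)$ with $q\in Z$ and $\tau\ne0$ form a locally finite subset of $I$.
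\end{lem}

\begin{proof}
Over a compact subinterval, such points with $|q|=1$ form a relatively compact subanalytic set. It is a finite union of connected analytic strata. The Liouville forms $\lambda_M$ and $\lambda_M+\tau\,dt$ both vanish on each stratum, so $t$ is constant on each stratum.
\end{proof}

In particular, $T_u$ displaces one subanalytic Legendrian in $S^*M$ from another for all sufficiently small $u\neq0$.

\subsection{Prescribed microsupports and kernels}
For a closed conic set $Z$, the subcategory $\Shv_Z(M)$ is closed under limits and colimits \cite[Proposition 3.4]{GV}. We write $\iota_Z^*$ for the left adjoint of its inclusion. There is a subanalytic $C^1$ Whitney triangulation $\cS$ of $X$ with $\Lambda\subseteq N^*\cS$. The category $\Shv_\cS(X)=\Shv_{N^*\cS}(X)$ is the category of diagrams on the face poset, and its compact objects are those with compact support and perfect stalks. This has the following standard consequences \cite[\S4]{GPS3}.

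\begin{lem}\label{lem:generators}
\leavevmode
\begin{enumerate}
\item If $A$ is constructible with compact support, then $\iota_\Lambda^*A$ is compact.
\item If $U$ is a small enough open coordinate ball about $x$, then $\ms^\infty(k_U)\cap\Lambda^\infty=\varnothing$ and $\iota_\Lambda^*k_U$ corepresents the stalk at $x$. These objects generate $\Shv_\Lambda(X)$.
\item An object $F\in\Shv_\Lambda(X)$ has perfect stalks if and only if $\Hom(C,F)$ is perfect for every $C\in\Shv_\Lambda^c(X)$.
\end{enumerate}
\end{lem}

For a kernel $K$, put $K\circ F=\pi_{Y!}(K\otimes\pi_X^*F)$. The right adjoint of this functor is $\sHom^\circ(K,G)=\pi_{X*}\sHom(K,\pi_Y^!G)$.

\begin{thm}[{\cite[Theorems 1.1, 1.2]{KL}}]\label{thm:kunneth}
External product and convolution give equivalences
\[
\Shv_{-\Lambda}(X)\otimes\Shv_\Sigma(Y)\simeq\Shv_{-\Lambda\times\Sigma}(X\times Y)\simeq\Fun^L(\Shv_\Lambda(X),\Shv_\Sigma(Y)).
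\]
\end{thm}

Hence $\iota^*=\iota_X^*\iota_Y^*$, where $\iota_X^*=\iota^*_{-\Lambda}\otimes\id$ and $\iota_Y^*=\id\otimes\iota_\Sigma^*$. For all $K$ and $F$ we have
\begin{equation}\label{eq:formula}
\iota^*K\circ F\simeq\iota_\Sigma^*(K\circ\iota_\Lambda^*F),
\end{equation}
as in \cite[Lemma 5.4]{GKLW}. No compactness is needed here. If $F\in\Shv_\Lambda(X)$, the right adjoint of $\Gamma_c(-\otimes F)$ takes values in $\Shv_{-\Lambda}(X)$, so this functor factors through $\iota^*_{-\Lambda}$. By symmetry, $\Gamma_c(\iota_{-\Lambda}^*A\otimes F)\simeq\Gamma_c(A\otimes\iota_\Lambda^*F)$ for all $A$ and $F$. Tensoring with $\iota_\Sigma^*$ gives \eqref{eq:formula}.

\section{Isotopy techniques and constructible wrappings}\label{sec:isotopy}

\subsection{Sheaf quantization}
We regard contact Hamiltonians as homogeneous functions on the cotangent bundle.

\begin{thm}[{\cite[Proposition 3.2, Theorem 3.7]{GKS}}]\label{thm:gks}
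Let $H_t$ be a smooth contact Hamiltonian on $S^*M$ whose support is proper over $t\in\R$, with isotopy $\psi_t$. There is a sheaf $W$ on $M\times M\times\R$ with $W|_{t=0}=k_\Delta$, whose microsupport away from the zero section lies in
\[
\{(\psi_t(q),-q,t,-H_t(\psi_t(q)))\}.
\]
Its support is proper over $M\times\R$ under both projections. Convolution with $W$ relative to $\R$ is an autoequivalence of $\Shv(M\times\R)$, whose inverse is given by the kernel of $\psi_t^{-1}$.
\end{thm}

We call $W\circ F\in\Shv(M\times\R)$ the \emph{movie} of $F$, and write $F_t$ for its slices. If $H_t\ge0$, there are continuation maps $F_a\to F_b$ for $a\le b$. For $M$ closed and $\epsilon>0$ small, $T_{-\epsilon}$ is quantized by $k_{\{d\le\epsilon\}}$, and the continuation map $T_{-\epsilon}F\to F$ comes from restriction to the diagonal.

\begin{prop}[{\cite[Proposition 3.18]{Kuo}}]\label{prop:perturb}
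Let $M$ be closed, let $\psi_t$ be a positive isotopy, and let $Z$ be closed and conic. If $\psi_t(\ms^\infty(F))\cap Z^\infty=\varnothing$ for $a\le t<b$, then $\iota_Z^*F_a\to\iota_Z^*F_b$ is an isomorphism.
\end{prop}

If $\ms(K)\subseteq T^*X\times\Xi$, then every slice $K|_{\{x\}\times Y}$ is microsupported in $\Xi$. Taking slices commutes with $\iota_Y^*$ and detects isomorphisms. So the proposition also applies to kernels, with the isotopy acting on $Y$. In particular, $\iota_Y^*$ vanishes on $\cN$.

For the rest of this section all manifolds are closed. We need kernels slightly more general than those of Theorem \ref{thm:gks}.

\begin{defn}
Let $I\ni0$ be an open interval. A \emph{movie kernel} is a sheaf $R$ on $M\times M\times I$ with $R|_{a=0}=k_\Delta$, such that every nonzero covector $(x,\xi,x',-\xi',a,\alpha)\in\ms(R)$ has $\xi\ne0$ and $\xi'\ne0$. We call $(x,\xi)$ the \emph{output} of the covector.
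\end{defn}

The last condition makes convolution with $R$ non-characteristic, also in the presence of an extra manifold factor.

\begin{lem}\label{lem:invariance}
Let $R$ be a movie kernel and $Z\subseteq T^*M$ a closed conic set. Suppose that $\alpha=0$ at every point of $\ms(R)$ with output in $Z$. Then there is an isomorphism
\[
\iota_Z^*\,p_!\big((R\circ F)\otimes L\big)\simeq\iota_Z^*F\otimes\Gamma_c(I;L)
\]
of colimit-preserving functors of $F\boxtimes L\in\Shv(M)\otimes\Shv(I)$.
\end{lem}

\begin{proof}
View $R$ as the kernel of a functor $\mathsf R:\Shv(M\times I)\to\Shv(M)$. We must show that $\iota_Z^*\mathsf R\simeq\iota_Z^*p_!$. The right adjoint $\mathsf R^r$ sends $E$ to the direct image of $\sHom(R,\pi_x^!E)$ on the $(x',a)$ variables. For $E\in\Shv_Z(M)$, the non-characteristic and proper estimates show that $\alpha=0$ on $\ms(\mathsf R^rE)$. Thus $\mathsf R^rE$ lies in the image of the fully faithful functor $p^!$.

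Let $i$ be the inclusion of $M\times\{0\}$. Since $\mathsf Ri_!\simeq\id$, we obtain $\mathsf R^rE\simeq p^!i^!\mathsf R^rE\simeq p^!E$, naturally in $E\in\Shv_Z(M)$. Now pass to left adjoints.
\end{proof}

\subsection{A short wrapping in the source}
A flow that stops on $-\Lambda$ need not preserve subanalyticity near $-\Lambda$. We use a generating function instead.

\begin{prop}\label{prop:source}
There are an open interval $I\ni0$ and a constructible movie kernel $R$ on $X\times X\times I$ such that $\alpha\le0$ on $\ms(R)$, with equality exactly at the points whose output lies in $-\Lambda$.
\end{prop}

\begin{proof}
By \cite[1.20 and 4.22]{DM}, the set $-\Lambda^\infty$ is the zero set of a subanalytic $C^2$ function $h$ on the unit cosphere bundle. Squaring, we may assume $h\ge0$. Let $\delta(\theta)$ be the minimum of $1$ and the distance from $\theta$ to $-\Lambda^\infty$. Both $h$ and $dh$ vanish on $-\Lambda^\infty$, so $h+|dh|\le C\delta$ for a constant $C$.

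Fix $\rho$ below the injectivity radius. On $\Omega=\{d(x,x')<\rho\}$, put $v=\exp_x^{-1}(x')$. Let $\varpi$ be the sphere bundle over $\Omega\times\R$ with fiber $S_x^*X$ over $(x,x',a)$. Define
\[
\Phi(x,x',a,\theta)=-\langle\theta,v\rangle-a\,h(\theta),\qquad
R'=\operatorname{fib}\big(k_{\Omega\times\R}\to\varpi_*k_{\{\Phi\ge0\}}\big).
\]
The sheaf $R'$ is constructible, and $d_{x'}\Phi$ never vanishes. By \cite[Propositions 5.3.3, 5.4.4]{KS}, every nonzero covector in $\ms(R')$ is a positive multiple of
\[
(d_x\Phi,\ d_{x'}\Phi,\ -h(\theta))
\]
at a point where $\Phi=0$ and $d_\theta\Phi=0$. These two equations prescribe the components of $v$ along $\theta$ and orthogonal to it, and give $|v|\le C|a|\delta(\theta)$. Along $x=x'$, the function $-\langle\theta,v\rangle$ has differential $(\theta,-\theta)$ in $(x,x')$. Therefore
\[
d_x\Phi=\theta+O(|a|\delta(\theta)),\qquad d_{x'}\Phi=-\theta+O(|a|\delta(\theta)),
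\]
uniformly. For small $|a|$ both covectors are nonzero. Moreover, the direction of $d_x\Phi$ equals $\theta$ if $\delta(\theta)=0$, and otherwise is at distance less than $\delta(\theta)$ from $\theta$. So the output lies in $-\Lambda$ if and only if $h(\theta)=0$.

At $a=0$, the fiber of $\{\Phi\ge0\}$ is a closed hemisphere if $v\ne0$ and the whole sphere if $v=0$. Hence $R'|_{a=0}=\Delta_*\cL$ for an invertible local system $\cL$. On $\{|v|>C|a|\}$ the sheaf $R'$ is locally constant. It vanishes there, because every component of this region meets $\{a=0\}$. For a small interval $I$ we may therefore extend $R'$ by zero to $X\times X\times I$ without changing its microsupport. Twisting by $\cL^{-1}$ gives $R$.
\end{proof}

\subsection{A cofinal wrapping in the target}\label{ssec:target}
Choose a smooth function $H\ge0$ on $S^*Y$ that vanishes exactly on $\Sigma^\infty$ and is analytic elsewhere. To obtain one, embed $S^*Y$ analytically in a Euclidean space and take a smooth nonnegative function with zero set $\Sigma^\infty$. By Whitney's theorem \cite[Lemma 6]{Whitney}, it can be approximated on the complement of $\Sigma^\infty$ by a positive analytic function, with an error all of whose derivatives tend to zero at $\Sigma^\infty$.

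Let $\phi^b$ be the flow of $H$ and let $W$ be its kernel. The flow preserves $T^*Y\setminus\Sigma$ and is analytic there. We write $(b,\beta)$ for the coordinates on $T^*\R$, so $\beta$ equals $-H$ of the output on $\ms(W)$.

For a sheaf $K$ on $X\times Y$, let $W\circ K$ be its movie in the $Y$ variable, with slices $K_t$. By Proposition \ref{prop:estimates}(2), the boundary map $k_{\{t\}}\to k_{(-t-1,t)}[1]$ induces
\[
K_t\simeq p_!\big((W\circ K)\otimes k_{(-t-1,t)}\big)[1],\qquad t\ge0.
\]
Inclusions of intervals give the continuation maps, and
\[
K_\infty\coloneqq p_!(W\circ K)[1]\simeq\colim_{t\to\infty}K_t.
\]
The next lemma is a form of the known description of microlocal projectors by flows \cite{Chiu,Kuo,KSZ}.

\begin{lem}\label{lem:projector}
The map $K\to K_\infty$ is the unit $K\to\iota_Y^*K$.
\end{lem}

\begin{proof}
Both functors are obtained by tensoring with $\Shv(X)$, so we may take $X$ to be a point. Proposition \ref{prop:estimates}(3) gives $\ms(K_\infty)\subseteq\{H=0\}=\Sigma$. By Lemma \ref{lem:invariance}, the map $K\to K_\infty$ becomes an isomorphism after applying $\iota_\Sigma^*$.
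\end{proof}

\begin{lem}\label{lem:constructible}
If $K$ is constructible and avoids $\Sigma$, then $W\circ K$ is constructible. If $K$ is admissible, so is every $K_t$.
\end{lem}

\begin{proof}
Let $Z\subseteq T^*X$ be the projection of $\ms(K)\cap\{\eta=0\}$. The microsupport of $W\circ K$ lies in the union of $Z\times0_{Y\times\R}$ and
\[
\{(x,\xi,\phi^b(y,\eta),b,-H(y,\eta))\mid(x,\xi,y,\eta)\in\ms(K),\ \eta\ne0\}.
\]
The first set is subanalytic and isotropic. For the second, use polar coordinates $\eta=r\theta$. The direction $\theta$ stays in the compact set $\Xi^\infty$, near which the flow is analytic. So the second set is the image of a subanalytic set under a map that is analytic near its closure and proper on that closure. This map preserves the Liouville form, so the image is subanalytic and isotropic. By \cite[Theorem 8.4.2]{KS}, $W\circ K$ is weakly constructible.

To check the stalks, let $B=K|_{\{x\}\times Y}$ and $Z_B=\ms(B)\cup0_Y\subseteq\Xi$. The time $t$ kernel gives an equivalence $\Shv_{Z_B}(Y)\simeq\Shv_{\phi^t(Z_B)}(Y)$, and both microsupport conditions are subanalytic Lagrangians. By Lemma \ref{lem:generators}(3), this equivalence preserves the property of having perfect stalks. The last assertion follows from the bound on the microsupport above.
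\end{proof}

\begin{defn}
Let $\cP\subseteq\Shv(X\times Y)$ be the thick subcategory generated by the sheaves $A\boxtimes B$, where $A,B$ are constructible and $\ms^\infty(B)\cap\Sigma^\infty=\varnothing$. We say that its objects have \emph{product type}.
\end{defn}

The following is a version with parameters of Kuo's formula for wrapped morphisms.

\begin{prop}\label{prop:finite}
For $P,Q\in\cP$, the map $\colim_t\Hom(P,Q_t)\to\Hom(P,\iota_Y^*Q)$ is an isomorphism.
\end{prop}

\begin{proof}
We may assume that $P=A\boxtimes B$ and $Q=A'\boxtimes B'$. Choose a Whitney triangulation $\cS$ adapted to $A$ and $A'$. The functor $\Hom(A,-)$ preserves colimits on $\Shv_\cS(X)$, so it remains right adjoint to $A\otimes(-)$ after tensoring with $\Shv(Y)$. Since $\Hom(A,A')$ is perfect, we get
\[
\Hom(A\boxtimes B,A'\boxtimes E)\simeq\Hom(A,A')\otimes\Hom(B,E)
\]
for every $E\in\Shv(Y)$. It remains to compare $\colim_t\Hom(B,B'_t)$ with $\Hom(B,B'_\infty)$.

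The movie of $B'$ is constructible, and $H>0$ on $\ms^\infty(B)$. By Lemma \ref{lem:sard}, $\ms^\infty(B'_t)$ is disjoint from $\ms^\infty(B)$ outside a locally finite set of times. It is also disjoint for $t=\infty$, by Lemma \ref{lem:projector}. At all these times, Proposition \ref{prop:estimates}(1) identifies $\Hom(B,B'_t)$ with $\Gamma_c(D'B\otimes B'_t)$. The latter expression commutes with colimits.
\end{proof}

\section{Compact-object-preserving kernels}\label{sec:criterion}

In this section $X$ and $Y$ need not be compact, and $K$ is constructible with support proper over $X$. Following \cite{GKLW}, we treat the internal Hom and the negative wrapping separately.

\subsection{The internal Hom}

\begin{defn}\label{def:gamma}
With $\widehat+$ the asymptotic sum of \cite[\S6.2]{KS}, set
\[
\Gamma_K=\{(x,\xi)\mid(x,\xi,y,0)\in(-\ms(K))\mathbin{\widehat+}(0_X\times\Sigma)\text{ for some }y\}.
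\]
\end{defn}

This is a closed conic set. If $\ms(K)$ meets $0_X\times\Sigma$ only in the zero section, then $\widehat+$ is the ordinary sum and we recover \eqref{eq:gamma-plain}. This is the case under the hypotheses of Theorem \ref{thm:gklw}. It is also the case for admissible kernels, which therefore satisfy $\Gamma_K\subseteq\Lambda$.

\begin{lem}\label{lem:internal}
The functor $\sHom^\circ(K,-)$ sends $\Shv_\Sigma(Y)$ to $\Shv_{\Gamma_K}(X)$, and it preserves colimits on $\Shv_\Sigma(Y)$.
\end{lem}

\begin{proof}
The first assertion follows from \cite[Corollary 6.4.5, Proposition 5.4.4]{KS}. For the second, let $U\subseteq X$ be open, subanalytic and relatively compact. Then $K\circ k_U$ is constructible with compact support. By Lemma \ref{lem:generators}(1),
\[
\Gamma(U;\sHom^\circ(K,G))=\Hom(\iota_\Sigma^*(K\circ k_U),G)
\]
preserves colimits in $G\in\Shv_\Sigma(Y)$. Passing to the colimit over neighborhoods $U$ of a point proves the same for each stalk.
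\end{proof}

\begin{cor}\label{cor:one-factor}
If $\Gamma_K\subseteq\Lambda$, then $\iota_Y^*K\to\iota^*K$ is an isomorphism.
\end{cor}

\begin{proof}
The right adjoint of $\iota_\Sigma^*(K\circ-)$ takes values in $\Shv_\Lambda(X)$. Hence $\iota_\Sigma^*(K\circ F)\simeq\iota_\Sigma^*(K\circ\iota_\Lambda^*F)$ for all $F$. By \eqref{eq:formula}, the kernels $\iota_Y^*K$ and $\iota^*K$ induce the same functor on $\Shv(X)$.
\end{proof}

\subsection{Escaping under negative wrapping}

\begin{defn}\label{def:escape}
Let $\Gamma\subseteq S^*X$ be closed and let $C_0\subseteq S^*X$ be compact. We say that $\Gamma$ \emph{escapes from} $C_0$ if there is a Hamiltonian $H_t$ as in Theorem \ref{thm:gks}, vanishing on $\Lambda^\infty$, such that the sets $\Gamma_t=\psi_t(\Gamma)$ satisfy:
\begin{enumerate}
\item for all large $t$, we have $H_t\le0$ on $\Gamma_t$ and $\Gamma_t\cap C_0=\varnothing$;
\item for each compact $C\subseteq S^*X\setminus\Lambda^\infty$ there is $c>0$ such that $H_t\le-c$ on $\Gamma_t\cap C$ for all large $t$.
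\end{enumerate}
\end{defn}

Condition (2) is modeled on the cofinality criterion of \cite[Lemma 3.29]{GPS1}. There is no upper bound on $|H_t|$, the sign is unrestricted for a finite time, and $\Gamma$ may meet the stop.

\begin{prop}\label{prop:escape}
Let $A$ be constructible with compact support, and suppose that $\Gamma$ escapes from $\ms^\infty(A)$. Then $\Hom(\iota_\Lambda^*A,-)$ preserves colimits on the category of sheaves $E$ with $\ms^\infty(E)\subseteq\Gamma$.
\end{prop}

\begin{proof}
Choose $T$ so that condition (1) holds for $t\ge T-1$. Let $\widetilde E$ be the movie of $E$, and put
\[
E^\infty=p_*\sHom(k_{X\times(T,\infty)},\widetilde E).
\]
We establish three properties of this sheaf, all natural in $E$.

\emph{First, $\Hom(F,E^\infty)\simeq\Hom(F,E)$ for $F\in\Shv_\Lambda(X)$.} Let $\Theta$ be the autoequivalence in Theorem \ref{thm:gks}, so that $\widetilde E=\Theta p^*E$. Since $H_t$ vanishes on $\Lambda$, we have $\tau=0$ on $\ms(\Theta^{-1}p^*F)$. Hence $\Theta^{-1}p^*F\simeq p^*F$, and
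\[
\Hom(F,E^\infty)\simeq\Hom(F\boxtimes k_{(T,\infty)},\Theta p^*E)\simeq\Hom(F\boxtimes k_{(T,\infty)},p^*E)\simeq\Hom(F,E).
\]

\emph{Second, $E^\infty\in\Shv_\Lambda(X)$.} For $t>T-1$ we have $\tau\ge0$ on $\ms(\widetilde E)$. By Proposition \ref{prop:estimates}(2), replacing $T$ by any $T'\ge T$ does not change $E^\infty$. Given a compact set $C\subseteq S^*X\setminus\Lambda^\infty$, choose $T'$ so that condition (2) holds for $t\ge T'$. At a point $(q,t,\tau)$ of the microsupport of $\sHom(k_{X\times(T',\infty)},\widetilde E)$ with $q$ in the cone over $C$, we have $\tau\ge-H_t(q)\ge c|q|$. By Proposition \ref{prop:estimates}(3), $\ms^\infty(E^\infty)$ misses the interior of $C$.

\emph{Third, $\Hom(A,E^\infty)\simeq\Gamma_c(D'A\otimes E_{T+1})$.} Over $(T,\infty)$, the set $\Gamma_t$ misses $\ms^\infty(A)$. Thus $\sHom(p^*A,\widetilde E)\simeq p^*D'A\otimes\widetilde E$ there. The support of this sheaf is proper over $(T,\infty)$, and its microsupport meets $0_X\times T^*\R$ only in the zero section. Its direct image on $(T,\infty)$ is therefore constant, and global sections agree with the stalk at $T+1$.

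Together these give
\[
\Hom(\iota_\Lambda^*A,E)\simeq\Hom(\iota_\Lambda^*A,E^\infty)\simeq\Hom(A,E^\infty)\simeq\Gamma_c(D'A\otimes E_{T+1}).
\]
The last expression preserves colimits in $E$.
\end{proof}

We recall \cite[Definition 5.10]{GKLW}. Let $\Gamma$ and $\Lambda^\infty$ be disjoint compact Legendrians, and write $\Lambda_s=T_s(\Lambda^\infty)$. Fix $\epsilon\ge0$ so small that $\Lambda_s\cap\Lambda^\infty=\varnothing$ for $0<s\le\epsilon$. Then $\Gamma$ is \emph{negatively squeezable} to $\Lambda^\infty$ if a negative isotopy $\psi_t$, $t\in[0,1)$, fixes $\Lambda^\infty$ and eventually keeps $\Gamma$ in any given neighborhood of $\Lambda_\epsilon$. The energy is \emph{bounded} if the Hamiltonian is bounded along $\psi_t(\Gamma)$.

\begin{lem}\label{lem:squeeze}
If $\Gamma\subseteq\Lambda^\infty$, or if $\Gamma$ is negatively squeezable to $\Lambda^\infty$, then $\Gamma$ escapes from every compact subset of $S^*X\setminus\Lambda^\infty$.
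\end{lem}

\begin{proof}
In the first case take $H_t=0$. In the second, reparametrize the squeezing isotopy by $t\in[0,\infty)$, making it stationary near $t=0$. For each $s_0<\epsilon$, the set $\bigcup_{0\le s\le s_0}\Lambda_s$ is compact and disjoint from $\Lambda_\epsilon$, so $\psi_t(\Gamma)$ eventually misses it. We can therefore choose a smooth nondecreasing function $s(t)$, vanishing near $0$ and tending to $\epsilon$, so that $\Gamma_t=T_{-s(t)}\psi_t(\Gamma)$ never meets $\Lambda^\infty$.

This isotopy is negative, and $\Gamma_t$ eventually lies in any given neighborhood of $\Lambda^\infty$. Cut off its Hamiltonian outside a neighborhood of the track of $\Gamma$ that is proper over the time axis and disjoint from the stop. Both conditions of Definition \ref{def:escape} hold, because the intersections in them are eventually empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
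For $G\in\Shv_\Sigma(Y)$, formula \eqref{eq:formula} gives
\[
\Hom(\iota^*K\circ\iota_\Lambda^*A,G)\simeq\Hom(\iota_\Lambda^*A,\sHom^\circ(K,G)).
\]
By Lemma \ref{lem:internal} and Proposition \ref{prop:escape}, this preserves colimits in $G$. So $\iota^*K\circ(-)$ sends a family of compact generators to compact objects, and hence preserves all compact objects. For the two special cases, apply Lemma \ref{lem:squeeze} to the generators in Lemma \ref{lem:generators}(2).
\end{proof}

\begin{ex}
Escaping is more general than squeezing. Let $X=S^1\times X'$ be closed and connected, with $\Lambda=0_X$. No nonempty Legendrian is squeezable to the empty stop. Let $\xi_1$ be the covector coordinate along $S^1$, and let $\Gamma\subseteq\{\xi_1>0\}$ be a compact Legendrian whose front misses a circle $S^1\times\{x'\}$. The Hamiltonian $-\xi_1$ shows that $\Gamma$ escapes from $S_x^*X$ for $x$ on that circle. Since $\iota_\Lambda^*k_x$ generates $\Shv_\Lambda(X)$, Theorem \ref{thm:criterion} applies whenever $\Gamma_K^\infty\subseteq\Gamma$.
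\end{ex}

\section{Realization by admissible kernels}\label{sec:realization}

In this section $X$ and $Y$ are closed.

\subsection{Domination by a kernel of product type}
The first step in the next proof is the easy direction of Theorem \ref{thm:hu}.

\begin{lem}\label{lem:dominate}
If $\cK\in\Shv_{-\Lambda\times\Sigma}(X\times Y)$ preserves compact objects, then $\cK$ is a retract of $\iota_Y^*P$ for some $P\in\cP$.
\end{lem}

\begin{proof}
By \eqref{eq:formula}, the slice $\cK|_{\{x\}\times Y}=\cK\circ k_x\simeq\cK\circ\iota_\Lambda^*k_x$ is compact in $\Shv_\Sigma(Y)$. Choose Whitney triangulations with $\Lambda\subseteq N^*\cS$ and $\Sigma\subseteq N^*\cT$. As an object of $\Shv_\cS(X)\otimes\Shv_\Sigma(Y)$, the kernel $\cK$ is a diagram of compact objects on a finite poset. It is therefore compact in that category.

Write $\cK=\colim_jK_j$ as a filtered colimit of compact objects of $\Shv_\cS(X)\otimes\Shv_\cT(Y)$. Then $\cK=\colim_j\iota_Y^*K_j$, so $\cK$ is a retract of some $\iota_Y^*K_j$. For small $\epsilon>0$, the set $T_{-u}((N^*\cT)^\infty)$ misses $\Sigma^\infty$ for all $0<u\le\epsilon$. Let $P=T_{-\epsilon}K_j$, with the flow acting on $Y$. Then $P\in\cP$, and $\iota_Y^*P\simeq\iota_Y^*K_j$ by Proposition \ref{prop:perturb}.
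\end{proof}

\subsection{The microlocal mapping torus}

\begin{thm}\label{thm:torus}
Let $P\in\cP$, and let $\cK\in\Shv_{-\Lambda\times\Sigma}(X\times Y)$ be a retract of $\iota_Y^*P$. Then $\cK\oplus\cK[1]\simeq\iota^*K$ for an admissible kernel $K$.
\end{thm}

\begin{proof}
\emph{Step 1: a two-parameter movie.}
The sheaf $P$ lies in the thick subcategory generated by finitely many of the generators $A_j\boxtimes B_j$ of $\cP$. Put $Z_0=0_X\cup\bigcup_j\ms(A_j)$ and $\Xi_0=0_Y\cup\bigcup_j\ms(B_j)$. Apply the kernel $R$ of Proposition \ref{prop:source} in $X$ and the kernel $W$ of Section \ref{ssec:target} in $Y$. We obtain a sheaf
\[
\widetilde P\in\Shv(X\times Y\times I\times\R)
\]
in the thick subcategory generated by the sheaves $(R\circ A_j)\boxtimes(W\circ B_j)$. It is constructible, by Proposition \ref{prop:source} and Lemma \ref{lem:constructible}. At each point $(x,\xi,y,\eta,a,\alpha,b,\beta)$ of its microsupport,
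\begin{equation}\label{eq:movie}
\begin{gathered}
\alpha\le0,\qquad \alpha=0\iff(x,\xi)\in-\Lambda,\\
\beta=-H(y,\eta),\qquad(y,\eta)\in\phi^b(\Xi_0).
\end{gathered}
\end{equation}
In particular, $\xi=\eta=0$ forces $\alpha=\beta=0$. So restricting the parameters, and tensoring with a sheaf on the parameter space, are non-characteristic operations.

For $L\in\Shv(I\times\R)$, put $P(L)=p_!(\widetilde P\otimes L)$. Lemma \ref{lem:invariance}, applied in each factor, gives an isomorphism natural in $L$:
\begin{equation}\label{eq:natural}
\iota^*P(L)\simeq\iota^*P\otimes\Gamma_c(L).
\end{equation}
We have $P(k_{\{(0,t)\}})=P_t$ and $P(k_{\{0\}\times\R})[1]=P_\infty=\iota_Y^*P$. Under \eqref{eq:natural} the wrappings of these objects are identified with $\iota^*P$, and the map $P_t\to P_\infty$ induces the identity.

\emph{Step 2: the two ends.}
By Lemma \ref{lem:sard}, there is $s>0$ in $I$ such that no $\ms(R\circ A_j)$ contains a point $(q,s,\alpha)$ with $q\in Z_0$ and $\alpha\ne0$. Let $Z_s=\bigcup_j\ms((R\circ A_j)|_{a=s})$ and $P^s=P(k_{\{(s,0)\}})$. Then $P^s\in\cP$, and for all $t$,
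\begin{equation}\label{eq:disjoint}
\ms(P^s)\subseteq Z_s\times T^*Y,\qquad\ms(P_t)\subseteq Z_0\times T^*Y,\qquad Z_s\cap Z_0\subseteq-\Lambda.
\end{equation}

Let $\cK\xrightarrow{i}P_\infty\xrightarrow{q}\cK$ be the given retraction. Since $\iota^*\cK=\cK$, the endomorphism $e=\iota^*(iq)$ of $\iota^*P$ is an idempotent with image $\cK$. Consider the composite
\[
P^s\longrightarrow\iota^*P^s\simeq\iota^*P\simeq\iota^*P_\infty\xrightarrow{\iota^*q}\cK\xrightarrow{\ i\ }P_\infty.
\]
By Proposition \ref{prop:finite}, it factors through a map $g:P^s\to P_t$ for some $t>0$. Under the identifications \eqref{eq:natural}, we have $\iota^*g=e$.

\emph{Step 3: the mapping torus.}
Let $\gamma\subseteq I\times\R$ be the closed segment parametrized by
\[
u\longmapsto(su,\ t(1-u)),\qquad 0\le u\le1.
\]
Restriction to its endpoints gives maps $r_0:P(k_\gamma)\to P_t$ and $r_1:P(k_\gamma)\to P^s$. Define
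\[
K=\cone\big(r_0-g\,r_1:P(k_\gamma)\longrightarrow P_t\big).
\]
This sheaf is constructible. By \eqref{eq:natural}, both $r_0$ and $r_1$ induce the identity of $\iota^*P$. The map $1-e$ is zero on $\cK$ and is the identity on the complementary summand, so
\[
\iota^*K\simeq\cone(1-e)\simeq\cK\oplus\cK[1].
\]

\emph{Step 4: admissibility.}
By \eqref{eq:movie}, $\ms(K)\subseteq T^*X\times\bigcup_{0\le b\le t}\phi^b(\Xi_0)$. The flow preserves the complement of $\Sigma$, so $K$ avoids $\Sigma$. It remains to show that $\ms(K)$ contains no point
\[
\mathbf p=(x,\xi,y,0)\qquad\text{with }(x,\xi)\notin-\Lambda.
\]
We work in the quotient of constructible sheaves by the thick subcategory of those whose microsupport misses $\mathbf p$. A sheaf vanishes in this quotient exactly when its microsupport misses $\mathbf p$.

We claim that $r_0$ is invertible in the quotient. Let $G$ be the pullback of $\widetilde P$ along the parametrization of $\gamma$, extended slightly past both ends. The fiber of $r_0$ is $p_!(G\otimes k_{(0,1]})$. Let $\upsilon$ be the covector coordinate dual to $u$. At points of $\ms(G)$ lying over $\mathbf p$, formula \eqref{eq:movie} gives $\alpha<0$ and $\beta=0$, and hence
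\[
\upsilon=s\alpha-t\beta<0.
\]
Also $\upsilon\le0$ on $\ms(k_{(0,1]})$. Thus $\upsilon<0$ at every point of $\ms(G\otimes k_{(0,1]})$ over $\mathbf p$. The estimate for proper direct images shows that $\mathbf p$ is not in the microsupport of the fiber of $r_0$, which proves the claim.

By \eqref{eq:disjoint}, at least one of $P^s$ and $P_t$ vanishes in the quotient. In either case $g$ vanishes there. So $r_0-gr_1=r_0$ is invertible in the quotient, and $\mathbf p\notin\ms(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Lemma \ref{lem:dominate} and Theorem \ref{thm:torus} show that (a) implies (b). Theorem \ref{thm:criterion} shows that (c) implies (a), since retracts of compact objects are compact.

To see that (b) implies (c), let $K$ be admissible. Put $K'=T_{-\epsilon}K$, where the flow now acts on $X$ and $\epsilon>0$ is small. This sheaf is constructible. The antipodal map conjugates $T_{-\epsilon}$ to $T_\epsilon$, so
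\[
\ms(K')\cap(T^*X\times\Sigma)\subseteq-T_\epsilon(\Lambda)\times0_Y,
\]
where $T_\epsilon(\Lambda)$ includes the zero section. Thus $\ms(K')$ meets $-\Lambda\times\Sigma$ only in the zero section, and $\Gamma_{K'}^\infty\subseteq\Lambda_\epsilon$. The constant isotopy is then a squeezing with zero energy.

Finally, $\iota_Y^*K\simeq\iota^*K$ by Corollary \ref{cor:one-factor}. By Proposition \ref{prop:perturb}, $\iota_{-\Lambda}^*T_{-\epsilon}$ is the identity on $\Shv_{-\Lambda}(X)$. Therefore $\iota^*K'\simeq\iota_X^*T_{-\epsilon}\iota_Y^*K\simeq\iota^*K$.
\end{proof}

\subsection{Morphisms of admissible kernels}
In this subsection all flows act on $Y$.

\begin{lem}\label{lem:factor}
For every $K\in\cA$ there are maps $K^-\to P\to K$, with $K^-\in\cA$ and $P\in\cP$, whose composite is invertible in $\cA/\cN$.
\end{lem}

\begin{proof}
Choose a small $\epsilon>0$ such that $T_{-u}(\Xi^\infty)$ misses $\Sigma^\infty$ for $0\le u\le2\epsilon$. Take a subanalytic triangulation of $Y$ whose simplices have diameter at most $\epsilon$. Let $D\subseteq Y\times Y$ be the union of the sets $\overline\sigma\times\overline\sigma$ over all simplices $\sigma$. Restriction gives maps
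\[
k_{\{d\le\epsilon\}}\to k_D\to k_\Delta,\qquad\text{and hence}\qquad T_{-\epsilon}K\to k_D\circ K\to K.
\]
Since $D$ is a union of products of open simplices, $k_D\circ K$ is a finite iterated extension of sheaves $A\boxtimes k_\sigma$ with $A$ constructible. Choose $0<\epsilon'\le\epsilon$ such that every $T_{-\epsilon'}(\ms^\infty(k_\sigma))$ misses $\Sigma^\infty$. Put
\[
K^-=T_{-\epsilon'}T_{-\epsilon}K,\qquad P=T_{-\epsilon'}(k_D\circ K)\in\cP.
\]
The sheaves $T_{-\epsilon}K$ and $K^-$ are admissible, by the estimate for convolution. By naturality, the composite $K^-\to P\to T_{-\epsilon'}K\to K$ equals the composite of the continuation maps $K^-\to T_{-\epsilon}K\to K$. Both have cones in $\cN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
On $\cA$ we have $\iota^*=\iota_Y^*$, by Corollary \ref{cor:one-factor}, and this functor vanishes on $\cN$. By Theorems \ref{thm:criterion} and \ref{thm:kunneth}, it induces the functor in the statement. For $K\in\cA$, the map $K\to K_t$ is invertible in $\cA/\cN$, by Lemma \ref{lem:constructible}.

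\emph{The functor is full.} Let $f:\iota_Y^*K\to\iota_Y^*K'$ be a map. Choose $K^-\to P\to K$ and $K'^-\to P'\to K'$ as in Lemma \ref{lem:factor}. The map $\iota_Y^*P'\to\iota_Y^*K'$ has a section. Using it, form the composite
\[
P\to K\to\iota_Y^*K\xrightarrow{f}\iota_Y^*K'\to\iota_Y^*P'.
\]
By Proposition \ref{prop:finite}, this factors through some $P'_t$. We obtain a map $K^-\to P\to P'_t\to K'_t$. The zigzag $K\leftarrow K^-\to K'_t\leftarrow K'$ is a morphism in $\cA/\cN$ whose image is $f$.

\emph{The functor is conservative.} Suppose that $\iota_Y^*K=0$. Apply Lemma \ref{lem:factor} twice to obtain
\[
K^{--}\to Q\to K^-\to P\to K.
\]
The composite $Q\to P\to\iota_Y^*P$ factors through $\iota_Y^*K^-=0$. By Proposition \ref{prop:finite}, $Q\to P\to P_t$ is null for some $t$. Hence $K^{--}\to K\to K_t$ is null. This map is invertible in $\cA/\cN$, so $K$ vanishes there.

\emph{The functor is faithful.} This follows formally. Suppose that $f:K\to K'$ in $\cA/\cN$ has zero image, and let $c:K'\to\cone(f)$ be the canonical map. The image of $c$ has a left inverse, which by fullness is the image of a map $c'$. By conservativity $c'c$ is invertible. Since $cf=0$, we get $f=0$.

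An exact functor that is fully faithful on homotopy categories is fully faithful. By part (1), every object of the target is a summand of an object in the image. The target is idempotent complete, so it is the idempotent completion of $\cA/\cN$. Finally, by Thomason's theorem \cite[Theorem 2.1]{Thomason}, an object lies in a dense strictly full triangulated subcategory if and only if its class lies in the image of the Grothendieck group of that subcategory.
\end{proof}

\subsection{Necessity of direct summands}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Here $\Shv_\Lambda(X)$ and $\Shv_\Sigma(Y)$ are the categories of local systems on $S^1$ and $\R P^2$. The objects $U=\iota_\Lambda^*k_x$ and $V=\iota_\Sigma^*k_y$ are compact generators, and they corepresent the stalk functors up to shift. The generators of the fundamental groups give automorphisms $z$ of $U$ and $\sigma$ of $V$. The idempotent $e=(1+\sigma)/2$ splits off a compact summand $V_+$ of $V$. If $L_\pm$ are the rank one local systems on $Y$ with monodromy $\pm1$, then
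\begin{equation}\label{eq:wall}
\dim H^*\Hom(V_+,L_+)=1,\qquad\Hom(V_+,L_-)=0.
\end{equation}

Let $\cK$ be the cone of the endomorphism $1-z\boxtimes e$ of $U\boxtimes V=\iota^*k_{(x,y)}$. It is isomorphic to $\cone(1-z)\boxtimes V_+$, which is a shift of $k_{S^1}\boxtimes V_+$. Hence $\cK\circ U\simeq\cK|_{\{x\}\times Y}$ is a shift of $V_+$, and $\cK$ preserves compact objects.

Apply Proposition \ref{prop:finite} and Lemma \ref{lem:constructible} with a point as the source and $X\times Y$ as the target. They show that $1-z\boxtimes e$ is represented by a map of constructible sheaves $k_{(x,y)}\to(k_{(x,y)})_t$. Its cone is a constructible kernel whose wrapping is $\cK$.

Suppose now that $\cK\simeq\iota^*K$, where $K$ is admissible or satisfies the hypotheses of Theorem \ref{thm:gklw}. The stop in $X$ is empty, so in both cases $\Gamma_K\subseteq\Lambda$. By Corollary \ref{cor:one-factor}, a shift of $V_+$ is isomorphic to $\iota_\Sigma^*B$ for the constructible sheaf $B=K|_{\{x\}\times Y}$. But every constructible $B$ satisfies
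\[
\chi\,\Hom(B,L_+)=\chi\,\Hom(B,L_-).
\]
Indeed, both sides are additive in $B$, and they agree for the constant sheaf on an open simplex, since $L_+$ and $L_-$ are isomorphic near it. This contradicts \eqref{eq:wall}.
\end{proof}

\end{document}
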